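\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,theorem,times}

\theoremstyle{change}
\theorembodyfont{\sl}
\newtheorem{thm}[subsection]{Theorem.}
\newtheorem{cor}[subsection]{Corollary.}
\newtheorem{lem}[subsection]{Lemma.}
\newtheorem{prop}[subsection]{Proposition.}
\newtheorem{conj}[subsection]{Conjecture.}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\bf Proof.}]}
{~\hspace{\fill}~$\square$\endtrivlist}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\rH}{{\rm H}}
\newcommand{\rR}{{\rm R}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}
\newcommand{\WW}{{\mathcal W}}

\begin{document}

\title{Heights of covers with bounded root discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Edixhoven, de Jong and Schepers proved that the height of a cover of a
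fibred complex surface, branched along a fixed normal crossings divisor, is
at most linear in the degree. We prove a linear bound in which the branch
locus is arbitrary and only the root discriminant enters, with the best
possible exponents. It holds in every dimension in characteristic zero, and
up to dimension three in every characteristic, wild ramification included.
We also determine when the resolution of the cover can be replaced by the
normal cover itself: with bounded ramification, this is possible exactly up
to dimension three over~$\cc$, and exactly up to dimension two in positive
characteristic.
\end{abstract}

\section{Introduction}\label{sec1}

The following objects are fixed throughout:
\begin{itemize}
\item an algebraically closed field $k$, of any characteristic;
\item a connected smooth projective variety $X$ over $k$ of dimension
$n\geq2$, with a very ample divisor~$H$;
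\item a connected smooth projective curve $C$ over $k$;
\item a flat morphism $h\colon X\to C$, whose fibres may be singular or
disconnected.
\end{itemize}
Let $F$ be a fibre of~$h$. Pull-backs of $H$ and $F$ are denoted by the same
letters. A \emph{cover} is a finite, generically \'etale morphism
$\pi\colon Y\to X$ with $Y$ normal and connected. We write $d$ for its
degree, $R$ for its different divisor, so that $K_Y=\pi^*K_X+R$, and
$B=\pi_*R$ for its discriminant divisor. Put
\[
\delta=1+\frac{B\cdot H^{n-1}}{d}\,,\qquad
\delta_0=1+\frac{B\cdot F\cdot H^{n-2}}{d}\,.
\]
Thus $\delta-1$ is the analogue of the logarithmic root discriminant of a
number field, and $\delta_0-1$ is the same quantity for the generic fibre.
For a flat projective morphism $f\colon Z\to C$, the \emph{height} of $Z$ is
\[
\hgt(Z)=\deg\det\rR^\cdot f_*O_Z\,.
\]
By a resolution $\rho\colon Y'\to Y$ we mean a birational morphism with $Y'$
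smooth and projective. The number $\hgt(Y')$ is independent of the choice of
resolution, by \cite[Theorem~1]{cr}.

\begin{thm}\label{main}
There is a constant $c$, depending only on $X$, $H$ and $h$, such that
\[
|\hgt(Y')|\leq c\cdot d\cdot\delta\cdot\delta_0^{\,n-1}
\]
for every cover $\pi\colon Y\to X$ and every resolution $Y'$ of\/ $Y$, in each
of the following cases:\\
(a) $k$ has characteristic zero;\\
(b) $n\leq3$;\\
(c) $Y$ is smooth;\\
(d) $\pi$ is \'etale outside some simple normal crossings divisor and tamely
ramified along it.
\end{thm}
For every generically smooth $h$, the bound is attained up to a constant
factor, with $d$, $\delta$ and $\delta_0$ varying independently
(Proposition~\ref{sharp}). If $R\leq\pi^*D$ for a divisor $D$, then
$B\leq dD$. This gives the following consequence.

\begin{cor}\label{fixed}
Let $D$ be any effective divisor on~$X$. In each of the cases (a)--(d) one
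has $|\hgt(Y')|\leq c\cdot d$ for all covers with $R\leq\pi^*D$, with $c$
depending only on $X$, $h$ and~$D$. This applies in particular to covers that
are \'etale outside $D$ and tamely ramified along it.
\end{cor}
The corollary extends to disconnected $Y$ by additivity. Its special case
where $k=\cc$, $n=2$ and $D$ has simple normal crossings is the main theorem
of Edixhoven, de Jong and Schepers \cite[Theorem~1.1]{ejs}. Their proof rests
on the local structure of the singularities of~$Y$, which is not available
for general $D$ or for wild ramification. The same paper contains an explicit
upper bound for semi-stable $h$, due to Esnault and Viehweg, and an arithmetic
conjecture, since proved by Javanpeykar~\cite{ja}.

Among related results we mention Fiori's formula \cite{fi} for $\chi(O_Y)$
when $Y$ is smooth with normal crossings ramification, and the bounds of Chen
and Jiang \cite{cj} for holomorphic forms on complex varieties of general
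type, which are linear in the volume. In positive characteristic, Hu and
Teyssier \cite{ht} bound the \'etale Betti numbers of sheaves with bounded
ramification linearly in the rank.

Our proof begins with a count of sections by means of the norm from $Y$
to~$X$, which bounds the differential forms on~$Y'$. We pass from forms to
Euler characteristics by Hodge symmetry in case~(a), and by the Hodge--Witt
theory of Crew and Ekedahl in case~(b). Cases (c) and (d) follow from an
effective vanishing theorem. In Section~\ref{sec4} we give a second proof
over~$\cc$. It bounds every slope of every $\rR^if_*O_{Y'}$ by an explicit
number that depends on the cover only through $B/d$, and for $i=n-1$ this
bound can be an equality.

In the setting of \cite{ejs} one has $\hgt(Y')=\hgt(Y)$, so one might also
try to generalise that theorem using $Y$ itself. Section~\ref{sec5} decides
when this works. Over $\cc$ it does for $n\leq3$, while for $n\geq4$ the
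height of $Y$ can have order $d\log d$ with a fixed branch locus. In
characteristic~$p$ it does for $n=2$, while for $n\geq3$ the height can grow
at least quadratically.

One case is left open: resolutions of singular covers of dimension at least
four in characteristic~$p$, outside case~(d). There the existence of $Y'$ is
itself not known in general. See Conjecture~\ref{conj}.

\section{Preliminaries}\label{sec2}

The letter $c$ denotes positive constants that do not depend on the cover and
may change from line to line. We have $\delta_0\leq c\,\delta$, because
$mH-F$ is ample for some~$m$. All structure maps to $C$ are called $f$, and
$\eta$ is the generic point of~$C$. Riemann--Roch on $C$ gives, for $Z$ flat
and projective over~$C$:
\begin{equation}\label{rr}
\hgt(Z)=\chi(O_Z)-\chi(O_{Z_\eta})\,\chi(O_C)\,,\qquad
\chi(O_{Z_\eta})=\chi(O_Z(F))-\chi(O_Z)\,.
\end{equation}

\begin{lem}\label{sections}
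Let $Z$ be a normal projective variety, $\pi\colon Z\to X$ a generically
\'etale morphism of degree $d$, and $M$ a Weil divisor on~$Z$. Let
$a,a_0\geq1$ be real numbers with $\pi_*M\cdot H^{n-1}\leq da$ and
$\pi_*M\cdot F\cdot H^{n-2}\leq da_0$. Then:\\
(i) $h^0(Z,M)\leq d\,(a+1)^n$; this part does not need $h$ or $a_0$;\\
(ii) $h^0(Z,M)\leq3^n\,d\,a\,a_0^{n-1}$;\\
(iii) $\rank f_*O_Z(M)\leq3^n(F\cdot H^{n-1})\,d\,a_0^{n-1}$.
\end{lem}
\begin{proof}
Take a general point $x$ of~$X$. Then $\pi$ is finite \'etale over a
neighbourhood of $x$, and the support of $M$ misses the $d$ points above~$x$.
A non-zero $s\in\rH^0(Z,M)$ has expansions $s_1,\ldots,s_d\in\widehat O_{X,x}$
at these points. The effective divisor $G=\pi_*(\dv(s)+M)$ is linearly
equivalent to $\pi_*M$, and its equation at $x$ is the norm $s_1\cdots s_d$.
The multiplicity of $G$ at $x$ is at most its degree, hence at most~$da$. So
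some $s_j$ has order at most~$a$. Therefore $s$ is determined by the terms of
degree $\leq a$ of $s_1,\ldots,s_d$, which proves~(i).

Let $F_0$ be the fibre through $x$ of the Stein factorisation of~$h$. As $x$
is general, $F_0$ is integral \cite[Corollary~7.3]{ba} and smooth at~$x$.
Numerically, $F$ is a positive integer multiple of~$F_0$. Choose parameters
$t,x_2,\ldots,x_n$ at $x$, with $t$ an equation of~$F_0$. Give $t$ the weight
$1/a$ and each $x_i$ the weight $1/a_0$. Let $w$ be the valuation on
$\widehat O_{X,x}$ given by the least weight of a monomial that occurs.

Write $G=mF_0+G'$, where $G'$ is effective and does not contain~$F_0$. Then
$m\leq da$. The multiplicity of $G'|_{F_0}$ at $x$ is at most
\[
G'\cdot F_0\cdot H^{n-2}=G\cdot F_0\cdot H^{n-2}\leq da_0\,.
\]
Hence $w(s_1\cdots s_d)\leq2d$, and $w(s_j)\leq2$ for some~$j$. The number of
monomials of weight $\leq2$ is at most $(2a+1)(2a_0+1)^{n-1}$, and (ii)
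follows. For (iii), apply (ii) to $M+mF$, with $a+m(F\cdot H^{n-1})$ in place
of $a$ and with the same~$a_0$. Then divide by $m$ and let $m$ tend to
infinity.
\end{proof}

\begin{lem}\label{forms}
Let $Y'$ be a resolution of a cover, and let $0\leq j\leq n$. Then
\[
h^0(\Omega^j_{Y'})\leq c\,d\,\delta^n,\qquad
h^0(\Omega^j_{Y'})\leq c\,d\,\delta\,\delta_0^{n-1},\qquad
\rank f_*\Omega^j_{Y'}\leq c\,d\,\delta_0^{n-1},
\]
and $f_*(\Omega^j_{Y'}(-mH))=0$ for $m>c\,\delta_0$. The first inequality
does not need~$h$.
\end{lem}
\begin{proof}
Fix $r>0$ and generically independent sections $\theta_1,\ldots,\theta_n$ of
$\Omega^1_X(rH)$. Their pull-backs to $Y'$ are again generically independent.
Taking exterior products with all products of $n-j$ of them embeds
$\Omega^j_{Y'}$ in a direct sum of $\binom nj$ copies of $O(M)$, where
$M=K_{Y'}+nrH$. The push-forward of $M$ to $X$ is linearly equivalent to
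$d(K_X+nrH)+B$. So Lemma~\ref{sections} applies with $a=c\,\delta$ and
$a_0=c\,\delta_0$. If $f_*O(M-mH)\neq0$, then $M-mH+tF$ has a non-zero
section for some~$t$. Intersecting with $F\cdot H^{n-2}$ gives
$m\leq c\,\delta_0$.
\end{proof}

\begin{lem}\label{hodge}
Let $Z$ be a smooth projective variety over~$k$. If $k$ has characteristic
zero, or if $\dim Z\leq3$, then $|\chi(O_Z)|\leq\sum_jh^0(\Omega^j_Z)$.
\end{lem}
\begin{proof}
In characteristic zero, $h^j(O_Z)=h^0(\Omega^j_Z)$. In characteristic $p$
this equality can fail, and we use the Hodge--Witt numbers
\[
h_W^{i,j}=m^{i,j}+T^{i,j}-2T^{i-1,j+1}+T^{i-2,j+2}\,.
\]
Here the slope numbers $m^{i,j}$ and the domino numbers $T^{i,j}$ are
non-negative, and they vanish for $i<0$. In particular $h_W^{0,j}\geq0$. We
need three theorems, all surveyed in \cite[\S2]{jo}:
\begin{itemize}
\item Crew's formula $\sum_j(-1)^jh_W^{i,j}=\chi(\Omega^i_Z)$, see \cite{crew}
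and \cite[IV.3]{ek};
\item Ekedahl's inequality $h_W^{i,j}\leq h^j(\Omega^i_Z)$, see
\cite[IV.3]{ek};
\item the symmetry $h_W^{i,j}=h_W^{j,i}$ for $\dim Z\leq3$, see
\cite[Corollary~VI.3.3(iii)]{ek}.
\end{itemize}
Together they give
$|\chi(O_Z)|\leq\sum_jh_W^{0,j}=\sum_jh_W^{j,0}\leq\sum_jh^0(\Omega^j_Z)$.
\end{proof}

We write $\Phi$ for the absolute Frobenius morphism. The global generation in
the next lemma is a known argument, going back to Smith \cite{sm} and
Keeler~\cite{ke}. The idea that suitable sections annihilate cohomology comes
from the theory of test elements in tight closure.

\begin{lem}\label{frob}
Suppose that $k$ has characteristic $p>0$. Let $Y\to X$ be a cover, and let
$\WW$ be an invertible sheaf on $Y$ admitting a surjective $O_Y$-linear map
$T\colon\Phi_*\WW\to\WW$. Put $A=\WW((n+2)H)$, and let $N$ be a nef invertible
sheaf. Then $\rH^i(Y,A^m\otimes N)=0$ for $i>0$ and $m\geq2n$, and
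\[
|\chi(N)|\leq c_n\,h^0(A^{3n}\otimes N)
\]
with $c_n$ depending only on~$n$.
\end{lem}
\begin{proof}
Let $q=p^e$. For $e$ large and $1\leq i\leq n$, Serre vanishing gives
$\rH^i(\WW(q(n+1-i)H))=0$. So $(\Phi^e_*\WW)((n+1)H)$ is $0$-regular with
respect to the ample and free divisor $H$, and hence globally generated. Its
quotient $\WW((n+1)H)$ is then globally generated, so $A$ is ample. Moreover,
for $e$ large, $A$ is generated by
\[
V_e=T^e\big(\rH^0(\WW(q(n+2)H))\big)\subset\rH^0(A)\,.
\]
The spaces $V_e$ decrease with $e$, so their intersection $V$ still
generates~$A$.

Let $s\in V$. For each $e$ write $s=T^e(u)$. Then $s\colon O_Y\to A$ is the
composite
\[
O_Y\longrightarrow\Phi^e_*O_Y\stackrel{u}{\longrightarrow}
\Phi^e_*\big(\WW(q(n+2)H)\big)\stackrel{T^e}{\longrightarrow}A\,.
\]
So for $L$ ample and $i>0$, the map $s\colon\rH^i(L)\to\rH^i(L\otimes A)$
factors through $\rH^i(L^q)$ for all~$e$. It is therefore zero.

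Choose $s_0,\ldots,s_n$ in $V$ with no common zero. We show by descending
induction on $i\geq1$ that $\rH^i(A^m\otimes N)=0$ for $m\geq2(n+1-i)$. For
such $m$, and $i\leq n$, the groups $\rH^{i+j}(A^{m-1-j}\otimes N)$ with
$j\geq1$ vanish, by induction or because $i+j>n$. The exact Koszul complex of
$s_0,\ldots,s_n$ now shows that
\[
(s_0,\ldots,s_n)\colon\rH^i(A^{m-1}\otimes N)^{n+1}\longrightarrow
\rH^i(A^m\otimes N)
\]
is surjective. It is also zero, since $A^{m-1}\otimes N$ is ample. This proves
the vanishing.

The polynomial $m\mapsto\chi(A^m\otimes N)$ has degree at most $n$, and its
values at $m=2n,\ldots,3n$ lie between $0$ and $h^0(A^{3n}\otimes N)$.
Lagrange interpolation bounds its value at~$0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

By (\ref{rr}) it suffices to bound $|\chi(O_{Y'})|$ and $|\chi(O_{Y'_\eta})|$
by $c\,d\,\delta\,\delta_0^{n-1}$. In cases (a) and (b), Lemmas \ref{forms}
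and~\ref{hodge} do this for $\chi(O_{Y'})$. So in these cases only the generic
fibre remains.

\medskip\noindent\emph{Case (a).}
A general fibre $Y'_t$ is smooth. Near it, the exterior product with the
differential of a local parameter on $C$ embeds $\Omega^j_{Y'/C}$ in
$\Omega^{j+1}_{Y'}$. Applying Lemma~\ref{hodge} to the components of $Y'_t$,
and then Lemma~\ref{forms}, we find
\[
|\chi(O_{Y'_\eta})|\leq\sum_j\rank f_*\Omega^{j+1}_{Y'}
\leq c\,d\,\delta_0^{n-1}\,.
\]

\medskip\noindent\emph{Case (b).}
If $n=2$, then $\chi(O_{Y'_\eta})=-\frac12K_{Y'}\cdot F$ has absolute value at
most $c\,d\,\delta_0$. Let $n=3$, and let $k$ have characteristic $p>0$. The
generic fibre $Z=Y'_\eta$ is a regular projective surface over $K=k(C)$. It
need not be smooth, so Lemma~\ref{hodge} does not apply to it. Dimensions of
cohomology groups on $Z$ are taken over~$K$. By Riemann--Roch,
\[
|\chi(O_Z(-H))-\chi(O_Z)|=\tfrac12\,|F\cdot H\cdot(H+K_{Y'})|
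\leq c\,d\,\delta_0\,.
\]
We have $h^0(O_Z(-H))=0$. By duality and Lemma~\ref{sections}(iii),
\[
h^2(O_Z(-H))=\rank f_*O(K_{Y'}+H)\leq c\,d\,\delta_0^2\,.
\]

To bound $h^1$, use the exact sequence
$0\to O_{Y'}\to\Phi_*O_{Y'}\to\Phi_*\Omega^1_{Y'}$ given by Frobenius and
exterior differentiation. Twist it by $-mH$ and restrict it to~$Z$. Since
$[K:K^p]=p$, the functor $\Phi_*$ multiplies dimensions by $p$, and we get
\begin{equation}\label{step}
h^1(O_Z(-mH))\leq p\,h^1(O_Z(-pmH))+p\,h^0(Z,\Omega^1_{Y'}(-pmH))\,.
\end{equation}
The Grauert--Riemenschneider theorem $\rR^1\rho_*\omega_Z=0$ holds for the
resolution $Z\to Y_\eta$ of a normal surface over any field
\cite[Theorem~10.4]{ko3}. So $\rH^1(O_Z(-mH))$ is dual to
$\rH^1(Y_\eta,\rho_*\omega_Z(mH))$, which is zero for $m$ large. Iterating
(\ref{step}) therefore gives
\[
h^1(O_Z(-H))\leq\sum_{e\geq1}p^e\,h^0(Z,\Omega^1_{Y'}(-p^eH))\,.
\]
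By Lemma~\ref{forms}, each $h^0$ here is at most $c\,d\,\delta_0^2$, and it
vanishes once $p^e>c\,\delta_0$. The sum is thus at most $c\,d\,\delta_0^3$.
As $\delta_0\leq c\,\delta$, this settles case~(b).

\medskip\noindent\emph{Cases (c) and (d).}
We may assume that $k$ has characteristic $p>0$. In case (c) put $\Delta=0$;
the trace of Frobenius $\Phi_*\omega_Y\to\omega_Y$ is surjective. In case (d)
let $\Delta$ be the reduced divisor underlying~$R$. We claim that
$\omega_Y(\Delta)$ is invertible, and that the trace
$\Phi_*(\omega_Y(\Delta))\to\omega_Y(\Delta)$ is surjective.

Let $D$ be the normal crossings divisor in~(d), and $D_Y$ its reduced inverse
image. By Abhyankar's lemma \cite[XIII.5]{sga1}, $\pi$ is \'etale locally a
toric morphism ${\mathbb A}^n/G\to{\mathbb A}^n$, with $G$ a diagonal group of
order prime to $p$ and $D$ a union of coordinate hyperplanes. The sheaf
$\omega_Y(D_Y)=\pi^*\omega_X(D)$ is invertible. In a toric chart there is one
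component of $D_Y$ above each of these hyperplanes. If it is unramified, it is
the pull-back of the hyperplane. So $D_Y-\Delta$ is Cartier, and
$\omega_Y(\Delta)$ is invertible. In the chart, $\omega_Y(\Delta)$ is spanned
by the forms $z^u\theta$, where $\theta$ is an invariant volume form of the
torus and the character $z^u$ is regular and vanishes on the invariant
divisors not in~$\Delta$. If $z^u$ has this property, then so has $z^{pu}$,
and the trace of $z^{pu}\theta$ is~$z^u\theta$. This proves the claim.

In both cases Lemma~\ref{frob} applies to $\WW=\omega_Y(\Delta)$, with $N=O_Y$
and with $N=O_Y(F)$. Since $0\leq\Delta\leq R$, Lemma~\ref{sections}(ii) gives
$h^0(A^{3n}\otimes N)\leq c\,d\,\delta\,\delta_0^{n-1}$. By (\ref{rr}) we
obtain the required bound for $\hgt(Y)$. Finally, $Y$ is \'etale locally the
quotient of a smooth variety by a group of order prime to~$p$. Hence
$\rR\rho_*O_{Y'}=O_Y$ by \cite[Theorem~2]{cr}, and $\hgt(Y')=\hgt(Y)$.
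Theorem~\ref{main} is proved.

\medskip
We turn to optimality. From now on, $\ell=2$ if the characteristic of $k$ is
not~$2$, and $\ell=3$ otherwise. The symbol $\asymp$ means equality up to
factors bounded in terms of $X$, $H$ and~$h$.

\begin{prop}\label{sharp}
Suppose that $h$ is generically smooth. There is an $a_1$ such that for all
integers $a\geq a_1$, $b\geq0$ and $e\geq1$, with $e$ invertible in $k$, there
is a smooth cover $Y\to X$ with
\[
d=\ell e,\qquad\delta_0\asymp a,\qquad\delta\asymp a+b,\qquad
|\hgt(Y)|\asymp d\,\delta\,\delta_0^{n-1}\,.
\]
For given $a$ and $b$, these covers are \'etale outside a divisor independent
of~$e$.
\end{prop}
\begin{proof}
For $a$ large, $L=aH+bF$ is very ample for all $b\geq0$. Let $Y_0\to X$ be the
cyclic cover of degree $\ell$ branched along a general member of $|\ell L|$.
It is smooth, and generically smooth over~$C$. The direct image of its
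structure sheaf is $\bigoplus_{j<\ell}O_X(-jL)$. By Riemann--Roch,
$|\chi(O_{Y_{0,\eta}})|\leq c\,a^{n-1}$ and
\[
\hgt(Y_0)=(-1)^n\Big(\sum_{j=1}^{\ell-1}j^n\Big)a^{n-1}
\Big(\frac{a\,H^n}{n!}+\frac{b\,F\cdot H^{n-1}}{(n-1)!}\Big)
+O\big(a^{n-2}(a+b)\big)\,.
\]
Choose a function $u$ on $C$ of degree $2g(C)+1$, whose zeros and poles are
simple and lie at points over which $Y_0$ is smooth. Let
$\beta\colon C_e\to C$ be obtained by adjoining $u^{1/e}$, and put
$Y=Y_0\times_CC_e$. Then $Y$ is smooth. It is connected, being totally
ramified over a fibre of~$Y_0$. The assertions on $d$, $\delta_0$, $\delta$
and the branch locus are clear. The projection formula gives
\[
\hgt(Y)=e\,\hgt(Y_0)+\chi(O_{Y_{0,\eta}})\deg\beta_*O_{C_e}\,,
\]
and $\deg\beta_*O_{C_e}=-(e-1)(2g(C)+1)$. For $a$ large the first term
dominates, so $|\hgt(Y)|\asymp e\,a^{n-1}(a+b)$.
\end{proof}

\section{An alternative proof over the complex numbers}\label{sec4}

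In characteristic zero the direct images can be bounded one at a time, with
explicit constants. The slope estimate below follows an idea of Xiao
\cite{xi}, and the reduction to the top direct image uses Koll\'ar's work
\cite{ko}.

\begin{thm}\label{slopes}
Let $k=\cc$, let $Y'$ be a resolution of a cover, and let $0\leq i\leq n-1$.
Then $\rR^if_*O_{Y'}$ is locally free of rank $r_i\leq c\,d\,\delta_0^i$, and
all its Harder--Narasimhan slopes lie in $[-\kappa_i,0]$, where
\[
\kappa_i=\frac{\big(K_{X/C}+B/d+(n-1-i)H\big)\cdot H^{n-1}}{F\cdot H^{n-1}}\,.
\]
In particular $|\hgt(Y')|\leq\sum_ir_i\kappa_i$. For $i=n-1$, the slope bound
remains true if $H$ is replaced by any nef divisor with $F\cdot H^{n-1}>0$.
\end{thm}
\begin{proof}
Over the open part of $C$ where $f$ is smooth, $\rR^if_*O_{Y'}$ is the graded
piece ${\rm Gr}^0$ of the variation of Hodge structure $\rR^if_*\cc$. By
\cite[II, Theorem~2.6]{ko}, on all of $C$ it is the lower canonical extension
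of this piece, and so it is locally free. Its dual
$\rR^{n-1-i}f_*\omega_{Y'/C}$ is nef \cite[I, Corollary~3.7]{ko}. So its
slopes are at most~$0$.

Let $X_1\subset X$ be the intersection of $n-1-i$ general members of $|H|$,
and let $Z\subset Y'$ be its inverse image. By Bertini, $Z$ is smooth and
connected of dimension $i+1$. For general $t\in C$, the restriction
$\rH^i(O_{Y'_t})\to\rH^i(O_{Z_t})$ is injective: this follows from
Kawamata--Viehweg vanishing for $-H$, cutting by one hyperplane at a time.
The kernel and the image of a morphism of polarisable variations of Hodge
structure are direct summands, and the canonical extension is functorial.
Hence $\rR^if_*O_{Y'}$ is a direct summand of
$\rR^if_*O_Z=(f_*\omega_{Z/C})^\vee$. The bound for $r_i$ follows from
Lemma~\ref{sections}(iii) applied to $Z\to X_1$ if $i>0$, and it is obvious if
$i=0$.

Suppose that $f_*\omega_{Z/C}\neq0$. Let $E$ be its maximal destabilising
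subbundle, of slope~$\mu$. The bundle ${\rm Sym}^mE$ is semi-stable of
slope~$m\mu$, and its map to $f_*\omega_{Z/C}^{\otimes m}$ is non-zero because
$Z$ is integral. The image has slope at least~$m\mu$. By Riemann--Roch on $C$,
the divisor $mK_{Z/C}-(\lfloor m\mu\rfloor-g(C))F$ therefore has a non-zero
section. Intersect it with $H^i$, divide by $m$ and let $m$ tend to infinity.
This gives
\[
\mu\leq\frac{K_{Z/C}\cdot H^i}{(F\cdot H^i)_Z}=\kappa_i\,,
\]
the equality coming from adjunction and the projection formula. For $i=n-1$ we
have $Z=Y'$, and this argument uses only that $H$ is nef with
$F\cdot H^{n-1}>0$.
\end{proof}

As $\kappa_i\leq c\,\delta$, we recover case (a) of Theorem~\ref{main}. For a
surface and a cover that is \'etale outside a reduced divisor~$D$, we obtain
\[
\hgt(Y')\leq g\cdot\frac{(K_{X/C}+B/d)\cdot H}{F\cdot H}
\leq g\cdot\frac{(K_{X/C}+D)\cdot H}{F\cdot H}\,,
\]
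where $g$ is the sum of the genera of the components of a general fibre
of~$Y'$. Unlike \cite[Theorem~4.1]{ejs}, this needs no hypothesis on $h$
or~$D$.

The constant $\kappa_{n-1}$ is sharp. Let $X=\pp^{n-1}\times C$, and take for
$H$ the pull-back of a hyperplane. Let $Y$ be a double cover branched along a
smooth member of $|2L|$, where $L=O(a)\boxtimes N$ with $a\geq n$ and $N$ very
ample. Then $\rR^{n-1}f_*O_Y=\rH^{n-1}(\pp^{n-1},O(-a))\otimes N^{-1}$, and
$\kappa_{n-1}=\deg N$.

\section{A singular analogue}\label{sec5}

We now consider the height of the normal cover $Y$ itself.

\begin{thm}\label{normal}
(i) If $n=2$, then $|\hgt(Y)|\leq c\,d\,\delta\,\delta_0$ for all covers, in
any characteristic.\\
(ii) If $k=\cc$ and $n=3$, then for every divisor $D$ on $X$ there is a $c$
such that $|\hgt(Y)|\leq c\,d$ for all covers that are \'etale outside~$D$.\\
(iii) If $k=\cc$ and $n\geq4$, then there are $X\to\pp^1$, a divisor $D$ on
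$X$, and covers of unbounded degree, \'etale outside $D$, with
$\hgt(Y)=\frac1{576}\,d\log d+O(d)$.\\
(iv) If $k$ has characteristic $p>0$ and $n\geq3$, then there are $X\to\pp^1$,
a simple normal crossings divisor $D$ on $X$, and covers of unbounded degree
with $R\leq4\pi^*D$ and $\hgt(Y)\geq\frac1{64}\,d^2-O(d)$.
\end{thm}

\noindent\emph{Proof of (i).}
The surfaces $Y$ and $Y'$ have the same generic fibre, and
\[
\chi(O_{Y'})=\chi(O_Y)-{\rm length}(\rR^1\rho_*O_{Y'})\leq\chi(O_Y)
\leq1+h^0(Y,K_Y)\,.
\]
The left side is bounded by Lemmas \ref{forms} and~\ref{hodge}, and the right
side by Lemma~\ref{sections}(ii). Now use~(\ref{rr}).

\medskip
For (ii) we need a uniform vanishing statement on surfaces.

\begin{lem}\label{surf}
Let $X_2$ be a smooth projective complex surface with a very ample divisor $H$
and a reduced divisor~$D$. There are constants $r$ and $c$ such that, for
every cover $S\to X_2$ of degree $d$ that is \'etale outside $D$, we have
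$\rH^1(S,mH)=\rH^2(S,mH)=0$ for $m\geq r$, and $h^i(S,mH)\leq c\,d$ for
$0\leq m\leq r$ and all~$i$.
\end{lem}
\begin{proof}
We have $K_S\cdot H\leq c\,d$, so $h^2(S,mH)=h^0(S,K_S-mH)$ vanishes for
$m>c$. For $m$ in a fixed interval, $h^0$ and $h^2$ are at most $c\,d$ by
Lemma~\ref{sections}(i). As in the proof of (i), $\chi(O_S)\geq-c\,d$.
Riemann--Roch then bounds~$h^1$. It remains to prove the vanishing
of~$\rH^1$.

Let $\sigma\colon\wt X\to X_2$ be a sequence of blow-ups such that the reduced
inverse image $\wt D$ of $D$ has simple normal crossings. Choose an effective
exceptional divisor $G$ such that $-G-K_{\wt X}-\wt D$ is $\sigma$-ample.
Choose $r$ such that $mH-G-K_{\wt X}-\wt D$ is ample for all $m\geq r$. These
choices do not depend on~$S$.

Let $\wt\pi\colon\wt S\to\wt X$ be the normalisation of $\wt X$ in the
function field of~$S$. Put $\wt G=\wt\pi^*G$, and let $\Delta$ be the reduced
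inverse image of~$\wt D$. Then $\wt S$ has quotient singularities,
$K_{\wt S}+\Delta=\wt\pi^*(K_{\wt X}+\wt D)$, and
$(\wt S,(1-\varepsilon)\Delta)$ is klt for small $\varepsilon>0$.
Kawamata--Viehweg vanishing gives $\rH^1(\wt S,mH-\wt G)=0$ for $m\geq r$. So
in the sequence
\[
\rH^1(S,mH)\longrightarrow\rH^1(\wt S,mH)\longrightarrow\rH^1(\wt G,mH)
\]
the second map is injective. The first is injective by the Leray spectral
sequence. The composite is zero, because $\wt G\to S$ factors through a finite
subscheme.
\end{proof}

\noindent\emph{Proof of (ii).}
There are only countably many covers that are \'etale outside~$D$. By Bertini,
we can fix a smooth hyperplane section $X_2$ and a smooth fibre of $h$, with no
component in $D$, whose inverse images in all these covers are normal.
Lemma~\ref{surf}, applied to the components of the fibre, gives
$|\chi(O_{Y_\eta})|\leq c\,d$.

Let $S=\pi^{-1}X_2$, and consider the sequences
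$0\to O_Y((m-1)H)\to O_Y(mH)\to O_S(mH)\to0$. As $Y$ is normal,
$\rH^1(Y,mH)=0$ for $m\ll0$. Also $\rH^1(S,mH)=0$ for all $m<0$, by Mumford's
vanishing theorem for normal complex surfaces \cite{mu3}. With Serre vanishing
for $m\gg0$, this yields
\[
h^1(O_Y)\leq h^1(O_S),\qquad
h^i(O_Y)\leq\sum_{m\geq1}h^{i-1}(S,mH)\quad(i=2,3)\,.
\]
Lemma~\ref{surf} bounds the right sides by $c\,d$, and (\ref{rr}) finishes the
proof.

\medskip
Taking the product with a projective space does not change the height. So it
suffices to prove (iii) for $n=4$ and (iv) for $n=3$. Both examples are cones.

Let $Z\to\pp^{n-1}$ be a cover of degree~$d$. Put
$W={\rm Proj}\,\big(\bigoplus_{m\geq0}\rH^0(Z,O(m))\big)[u]$, with $u$ of
degree~$1$. This is a cover of $\pp^n$ of degree~$d$. Away from the vertex it
is the pull-back of $Z$ under the projection to~$\pp^{n-1}$. Let
$X\subset\pp^n\times\pp^1$ be the blow-up of a linear subspace $\Lambda$ of
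codimension two, and let $h$ be the second projection. Put
$Y=W\times_{\pp^n}X$. This is an irreducible divisor of type $(1,1)$ in
$W\times\pp^1$.

\begin{lem}\label{cone}
In this situation
$\hgt(Y)=\sum_{m\geq0}\big(h^0(Z,O(m))-\chi(Z,O(m))\big)$.
\end{lem}
\begin{proof}
The sequence $0\to O(-1,-1)\to O\to O_Y\to0$ on $W\times\pp^1$ gives
$\hgt(Y)=\chi(W,O(-1))$. For $t$ large,
$\chi(W,O(t))=\sum_{m=0}^th^0(Z,O(m))$. The divisor $u=0$ on $W$ is $Z$, so
also $\chi(W,O(t))-\chi(W,O(-1))=\sum_{m=0}^t\chi(Z,O(m))$. Subtract.
\end{proof}

\noindent\emph{Proof of (iii).}
Let $E$ be an elliptic curve and $A=E\times E$. Put $F_1=\{0\}\times E$,
$F_2=E\times\{0\}$ and $P={\rm diagonal}-F_1-F_2$. The divisor $aF_1+bF_2+eP$
has Euler characteristic $ab-e^2$. If this number is non-zero, then by
\cite[\S16]{av} the divisor has $h^0=ab-e^2$ when $a>0$ and $ab>e^2$, and
$h^0=0$ otherwise. Let $N$ be odd, and put $\nu=N^2$. The three divisors are
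symmetric, so $[N]^*$ multiplies their classes by~$\nu$.

The divisor $L=2F_1+2F_2+P$ is ample. Let $S_1\to A$ be the double cover
branched along a smooth member of $|2L|$, and let $S_N\to A$ be its pull-back
under~$[N]$. The direct image of $O_{S_N}$ on $A$ is $O_A\oplus O_A(-\nu L)$.
Let $P_N$ be the projective bundle $\pp(O\oplus O(2F_2))$ over~$S_N$. The
\'etale map $S_N\to S_1$ and the $\nu$-th power map on the fibres define a
finite map $P_N\to P_1$, which is \'etale outside two fixed sections. It pulls
the globally generated sheaf $O(1)\otimes O(2F_1)$ back to
$O(\nu)\otimes O(2\nu F_1)$.

Four general sections of the former sheaf define a morphism $P_1\to\pp^3$. Let
$Z_N\to\pp^3$ be the Stein factorisation of $P_N\to\pp^3$. For $m\geq0$,
\[
h^0(Z_N,O(m))=\sum_{i=0}^{\nu m}h^0(S_N,2\nu mF_1+2iF_2)=\alpha(m)+\beta(m)\,,
\]
where $\alpha$ and $\beta$ come from the summands $O_A$ and $O_A(-\nu L)$. We
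have $\alpha(0)=1$, and for $m\geq1$ the number $\alpha(m)$ is the value of
the polynomial
\[
\bar\alpha(m)=2\nu m\,\big(1+\nu m(\nu m+1)\big)\,.
\]
Put $a=m-1$ and $b=i-\nu$. The divisors that contribute to $\beta(m)$ are
$2\nu aF_1+2bF_2-\nu P$. Their Euler characteristics $\nu(4ab-\nu)$ are odd,
hence non-zero. Write $x_+=\max(x,0)$. Then $\beta(0)=\beta(1)=0$, and
\[
\beta(m)=\nu\sum_{b=1}^{\nu a}(4ab-\nu)_+
=\bar\beta(m)+\nu\sum_{b\geq1}(\nu-4ab)_+\qquad(m\geq2)\,,
\]
where $\bar\beta(m)=2\nu^2a^2(\nu a+1)-\nu^3a$. The last sum is zero for $m$
large. So the Hilbert polynomial of $Z_N$ is $\bar\alpha+\bar\beta$, with
leading term $4\nu^3m^3$.

It follows that $Z_N\to\pp^3$ is a cover of degree $d=24\nu^3$. By
construction it is \'etale outside a divisor independent of~$N$. Choose
$\Lambda$ very general. By Bertini all the resulting $Y_N\to X$ are normal,
and they are \'etale outside a fixed divisor. We have $\bar\alpha(0)=0$,
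$\bar\beta(0)=2\nu^2-\nu^3$ and $\bar\beta(1)=0$. So Lemma~\ref{cone} gives
\[
\hgt(Y_N)=1+\nu^3-2\nu^2+\nu\sum_{a,b\geq1}(\nu-4ab)_+\,.
\]
The sum over $b$ is $\nu^2/(8a)+O(\nu)$ for $a\leq\nu/4$, and it is zero for
larger~$a$. Hence
\[
\hgt(Y_N)=\tfrac18\,\nu^3\log\nu+O(\nu^3)=\tfrac1{576}\,d\log d+O(d)\,.
\]

\medskip\noindent\emph{Proof of (iv).}
Let $q>1$ be a power of~$p$. Consider the extension $k[x,t]\subset k[y,z]$
defined by
\[
(y-x)(y^q-x)=t,\qquad z^\ell=y^q-x\,.
\]
It is finite of degree $d=\ell(q+1)$. Let $\varphi\colon Z\to\pp^2$ be the
normalisation in $k(y,z)$ of the projective $(x,t)$-plane. Let $L_0$ be the
line $t=0$ and $L_\infty$ the line at infinity. We claim that the different
$R_Z$ satisfies
\begin{equation}\label{diff}
R_Z\leq\varphi^*(2L_0+4L_\infty)\,.
\end{equation}
On the affine part this holds because
$dx\wedge dt=\ell z^{2\ell-1}\,dy\wedge dz$, and $z^\ell$ divides~$t$.

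Let $v$ be the valuation along $L_\infty$, so that $v(x)=v(t)=-1$. The Newton
polygon of $y^{q+1}-xy^q-xy+x^2-t$ shows that there is one root of valuation
$-1$, which is rational over the completion, and $q$ roots of
valuation~$-1/q$. Each of the latter generates a totally ramified extension of
degree $q$, with uniformiser~$1/y$. Two distinct such roots satisfy
\[
(y-y')^q=\frac{t\,(y'-y)}{(y-x)(y'-x)}\,,
\]
whence $v(y-y')=1/(q-1)$. So the different of this extension has valuation
$\sum_{y'\neq y}v(1/y-1/y')=1+2(q-1)/q<3$. Adjoining $z$ is tame and adds less
than~$1$. This proves (\ref{diff}). In particular $K_Z\cdot O(1)\leq3d$.

Let $\Gamma\subset Z$ be the closure of the curve $y=x$. It has the affine
equation $z^\ell=y^q-y$, so its geometric genus is $\gamma=(\ell-1)(q-1)/2$.
It maps onto $L_0$ with degree~$\ell$. For $m\geq5$ the divisors
$K_Z-m\varphi^*L_0$ and $K_Z+\Gamma-m\varphi^*L_0$ have negative degree. By
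duality, $\rH^2(O_Z(m))$ and $\rH^2(O_Z(m)(-\Gamma))$ vanish. Hence
\[
h^0(O_Z(m))-\chi(O_Z(m))=h^1(O_Z(m))\geq h^1(O_\Gamma(m))
\geq(\gamma-1-\ell m)_+\qquad(m\geq5)\,.
\]
For $0\leq m\leq4$ the left side is at least $-h^2(O_Z(m))$, which is at least
$-16d$ by Lemma~\ref{sections}(i).

The cones over $L_0$ and $L_\infty$ are planes in~$\pp^3$. Choose the line
$\Lambda$ disjoint from their intersection. Their pull-backs to $X$ then form
a simple normal crossings divisor~$D$. Near the exceptional divisor, $Y\to X$
is a base change of the flat map $\varphi$, and it is \'etale at the generic
point of that divisor. Elsewhere $Y$ agrees with~$W$. So $Y$ is normal by
Serre's criterion, and $R\leq4\pi^*D$ by~(\ref{diff}). Lemma~\ref{cone} gives
\[
\hgt(Y)\geq\frac{\gamma^2}{2\ell}-O(d)
=\frac{(\ell-1)^2}{8\ell^3}\,d^2-O(d)\geq\frac{d^2}{64}-O(d)\,.
\]
This completes the proof of Theorem~\ref{normal}.

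\medskip
The resolutions of the covers in (iii) and (iv) have height $O(d)$, by
Corollary~\ref{fixed}. So it is the resolution, and not the normalisation, for
which a general statement can be expected.

\begin{conj}\label{conj}
The bound of Theorem~\ref{main} holds in every dimension and characteristic,
for all covers that admit a resolution.
\end{conj}
Our proof of case (b) does not extend as it stands, because Li and Yang
\cite{ly} have constructed a fourfold whose Hodge--Witt numbers are not
symmetric in degree three.

\end{document}
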